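# A short proof of the classification of 2-isometries of noncommutative $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge, Ruan and Sherman proved that every 2-isometry between Haagerup $L_p$-spaces, $1\le p\ne2<\infty$, is given by a $*$-homomorphism, a conditional expectation and a partial isometry. We give a short, self-contained proof. Its main step uses Liouville's theorem to transfer a bimodule map from one exponent to any other. Transferring from $p$ to $1$ gives the classification, and transferring from $1$ to $p$ gives the converse. The proof treats all von Neumann algebras at once and also covers $0<p<1$.

## 1. Introduction

Let $\mathcal M$ and $\mathcal N$ be arbitrary von Neumann algebras. We identify $\mathcal M_*$ with Haagerup's space $L_1(\mathcal M)$, so that $L_p(\mathcal M)$ is spanned by the elements $\varphi^{1/p}$ with $\varphi\in\mathcal M_*^+$. Homomorphisms and subalgebras need not be unital. A conditional expectation onto a subalgebra $\mathcal A$ is a positive $\mathcal A$-bimodular projection onto $\mathcal A$.

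**Theorem.** *Let $0<p<\infty$, $p\neq2$, and let $T:L_p(\mathcal M)\to L_p(\mathcal N)$ be linear. The following are equivalent.*

*(i) $\mathrm{id}\otimes T:L_p(M_2\otimes\mathcal M)\to L_p(M_2\otimes\mathcal N)$ is an isometry.*

*(ii) $\mathrm{id}\otimes T:L_p(M_m\otimes\mathcal M)\to L_p(M_m\otimes\mathcal N)$ is an isometry for every $m$.*

*(iii) There are an injective normal $*$-homomorphism $\pi:\mathcal M\to\mathcal N$, a normal conditional expectation $E$ from $\mathcal N$ onto $\pi(\mathcal M)$, and a partial isometry $w\in\mathcal N$ with $w^*w=\pi(1)$, such that*
$$T(\varphi^{1/p})=w\,(\varphi\circ\pi^{-1}\circ E)^{1/p}\qquad(\varphi\in\mathcal M_*^+).$$

For $p\ge1$ this is the main theorem of Junge, Ruan and Sherman [JRS, Theorem 2]. The normality of $E$ and the condition $w^*w=\pi(1)$ are implicit in that statement and explicit in [JRS, Theorem 4.9]. Some condition on $w$ is needed, as $w=0$ shows.

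### Previous results

Following Banach and Lamperti, Yeadon [Y] described all isometries between $L_p$-spaces of semifinite algebras for $1\le p\ne2<\infty$. A recent extension to $F$-normed Orlicz spaces, still semifinite, is in [FHH]. For general algebras, Kirchberg [Ki] described the $L_1$-isometries. Sherman described the surjective $L_p$-isometries [S1], and all $L_p$-isometries when $\mathcal M$ has certain extension properties [S2].

The only proof I know of the theorem for general algebras is the original one, and recent applications such as [A] quote the result from [JRS]. That proof has the following steps.

1. It constructs $\pi$ from the equality case of Clarkson's inequality [K1, RX].
2. It treats $p=1$ through the structure theorem for $L_1$-isometries.
3. It reduces $1<p<2$ to $p>2$ by uniform convexity and duality.
4. It extrapolates to $p=4$, using Kosaki's interpolation theorem [K2], harmonic measure and continuity of the Mazur map.
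5. It obtains $E$ from a theorem of Haagerup and Størmer on self-polar forms [HS].
6. It removes the dependence on a reference state and glues over $\sigma$-finite corners.

The converse is deduced there from known results on the $L_p$-extension of conditional expectations.

### What is new

The main new ingredient is Proposition 3, a change of exponent for bimodule maps. It replaces steps 2–6 and also proves the converse. We give a direct argument for step 1 as well, so none of the results listed above is assumed. Beyond textbook complex analysis and operator algebra, we use only the basic facts in Section 2. The same proof covers $0<p<1$, a case I have not seen stated for general algebras.

Several ideas come from earlier work. Defining $\pi$ through supports of columns is from [JRS, Proposition 4.1]. The plan of passing to $L_1$ through $\psi\mapsto|T(\psi^{1/p})|^p$, and of assembling $w$ from polar decompositions, appears in [S2, Section 4], which builds on work of Watanabe. There the required additivity comes from a hypothesis on $\mathcal M$. The function in Lemma 1 is the analytic continuation of Connes' cocycle [Ta, Section VIII.3]. Combining periodicity with Liouville's theorem is a classical device in modular theory, related to the fact that a one-parameter group is determined by its analytic generator [CZ].

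## 2. Background

The following material is standard; see [Te, Chapters I–II], [H], [DPS], and [FK] for $p<1$.

The algebra $\mathcal M$ is the fixed-point algebra of a one-parameter automorphism group $\theta$ of a semifinite von Neumann algebra $\widetilde{\mathcal M}$, whose trace satisfies $\tau\circ\theta_t=e^{-t}\tau$. The space $L_p(\mathcal M)$ consists of the $\tau$-measurable operators $h$ with $\theta_t(h)=e^{-t/p}h$ for all $t$, and $L_\infty(\mathcal M)=\mathcal M$. All sums and products are taken in the $*$-algebra of $\tau$-measurable operators. If $h=v|h|$ is the polar decomposition of $h\in L_p(\mathcal M)$, then $v\in\mathcal M$ and $|h|^p\in L_1(\mathcal M)$.

The identification $L_1(\mathcal M)=\mathcal M_*$ preserves order and is written $\varphi(x)=\operatorname{tr}(\varphi x)$. The formula $\|h\|_p^p=\operatorname{tr}|h|^p$ defines a norm, or a quasi-norm if $p<1$. It satisfies $\|h^*\|_p=\|h\|_p$ and $\|hx\|_p\le\|h\|_p\|x\|$ for $x\in\mathcal M$. For conjugate exponents $p,p'\in[1,\infty]$, $h\in L_p$ and $k\in L_{p'}$, we have
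$$\operatorname{tr}(hk)=\operatorname{tr}(kh),\qquad|\operatorname{tr}(hk)|\le\|h\|_p\|k\|_{p'}.$$
The space $L_p(M_m\otimes\mathcal M)$ consists of the $m\times m$ matrices over $L_p(\mathcal M)$, with $\operatorname{tr}[h_{ij}]=\sum_i\operatorname{tr}h_{ii}$ when $p=1$.

Write $s_\ell$ and $s_r$ for left and right supports, and $s$ for the support of a positive operator. We use three facts about measurable operators $a,b$.

- **Cancellation.** $ab=0$ if and only if $s_r(a)s_\ell(b)=0$.
- **Löwner–Heinz inequality.** If $0\le a\le b$ and $0<t\le1$, then $a^t\le b^t$.
- **Douglas factorization.** If $aa^*\le bb^*$, there is a unique $u\in\widetilde{\mathcal M}$ with $a=bu$ and $u=s_r(b)u$. It is a contraction.

Complex powers of a positive operator $h$ are taken to be zero on its kernel. Put $h_{(n)}=h\,1_{[1/n,n]}(h)$. Then $z\mapsto h_{(n)}^z$ is an entire $\widetilde{\mathcal M}$-valued function, bounded on vertical strips of finite width, and $s(h_{(n)})\uparrow s(h)$.

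Our first lemma makes sense of $\varphi^{-z}\psi^z$.

**Lemma 1.** *Let $\varphi,\psi\in\mathcal M_*^+$ and $L>0$ satisfy $\psi^{2L}\le\varphi^{2L}$. There is a holomorphic function $u$ from the strip $\Sigma=\{0<\operatorname{Re}z<L\}$ into the unit ball of $\mathcal M$ such that*
$$\varphi^zu(z)=\psi^z,\qquad u(z)=s(\varphi)u(z)s(\psi).$$

*Proof.* For $z\in\Sigma$, the Löwner–Heinz inequality gives $\psi^{2\operatorname{Re}z}\le\varphi^{2\operatorname{Re}z}$. So there is a unique $u(z)\in s(\varphi)\widetilde{\mathcal M}$ with $\varphi^zu(z)=\psi^z$, and it is a contraction. Uniqueness gives $u(z)s(\psi)=u(z)$. Since $\theta_t$ multiplies both $\varphi^z$ and $\psi^z$ by $e^{-tz}$, uniqueness also gives $\theta_t(u(z))=u(z)$. Thus $u(z)\in\mathcal M$.

The functions
$$s(\varphi_{(n)})\,u(z)\,s(\psi_{(n)})=\varphi_{(n)}^{-z}\psi_{(n)}^z$$
are holomorphic, bounded by $1$, and converge pointwise $\sigma$-weakly to $u$. By Vitali's theorem $u$ is $\sigma$-weakly holomorphic, hence holomorphic in norm. ∎

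## 3. Changing the exponent

In this section $p\in(0,\infty)$ is arbitrary. Let $\rho,\pi:\mathcal M\to\mathcal N$ be $*$-homomorphisms, not assumed normal. Let $T:L_p(\mathcal M)\to L_p(\mathcal N)$ be a *$(\rho,\pi)$-bimodule map*, that is, a linear map with
$$T(xhy)=\rho(x)T(h)\pi(y)\qquad(x,y\in\mathcal M,\ h\in L_p(\mathcal M)).$$
For $\psi\in\mathcal M_*^+$ put
$$\hat\psi=|T(\psi^{1/p})|^p\in\mathcal N_*^+.$$
Let $s_T$ be the right support of the range of $T$:
$$s_T=\bigvee_h s_r(T(h))=\bigvee_\psi s(\hat\psi).$$
Since $T(h)\pi(1)=T(h)$, we have $s_T\le\pi(1)$.

The key lemma says that $\pi$ carries $\varphi^{-z}\psi^z$ to $\hat\varphi^{-z}\hat\psi^z$.

**Lemma 2.** *Let $\varphi,\psi,L,u$ be as in Lemma 1, with $L>2/p$. Then $s(\hat\psi)\le s(\hat\varphi)$ and*
$$\hat\varphi^{z}\,\pi(u(z))=\hat\psi^{z}\qquad(z\in\Sigma).$$

*Proof.* Put $\alpha=1/p$, $H=T(\varphi^\alpha)$, $K=T(\psi^\alpha)$ and $F=\pi\circ u$. As a notational convention, set $u(0)=1$. If $z\in\Sigma\cup\{0\}$ and $z+\alpha\in\Sigma$, then
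$$\varphi^\alpha u(z+\alpha)=u(z)\psi^\alpha.$$
For $z=0$ this is the defining property of $u$. For $z\in\Sigma$, both sides become $\psi^{z+\alpha}$ on multiplying on the left by $\varphi^z$, and we may cancel $\varphi^z$.

Applying $T$ to this identity and to its adjoint gives
$$HF(z+\alpha)=\rho(u(z))K,\qquad H^*\rho(u(z+\alpha))=F(z)K^*.$$
If also $z+2\alpha\in\Sigma$, it follows that
$$H^*HF(z+2\alpha)=H^*\rho(u(z+\alpha))K=F(z)K^*K.$$
With $\beta=2/p$, this reads
$$\hat\varphi^{\beta}F(z+\beta)=F(z)\hat\psi^{\beta}\qquad(z\in\Sigma\cup\{0\},\ z+\beta\in\Sigma).\tag{1}$$
Taking $z=0$ gives $\hat\varphi^\beta F(\beta)=\hat\psi^\beta$. This is the assertion at $z=\beta$, and it implies $s(\hat\psi)\le s(\hat\varphi)$.

Fix $n$, put $e_n=s(\hat\varphi_{(n)})$ and $f_n=s(\hat\psi_{(n)})$, and consider
$$G(z)=\hat\varphi_{(n)}^{\,z}\,F(z)\,\hat\psi_{(n)}^{-z}\qquad(z\in\Sigma).$$
This function is bounded and holomorphic. By (1), $G(z+\beta)=G(z)$ whenever both points lie in $\Sigma$. The strip is wider than $\beta$, so $G$ extends periodically to a bounded entire function. By Liouville's theorem, $G(z)=G(\beta)=e_nf_n$. Multiplying on the right by $\hat\psi_{(n)}^{\,z}$ gives
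$$e_n\big(\hat\varphi^zF(z)-\hat\psi^z\big)f_n=0.$$
Since $e_n\uparrow s(\hat\varphi)$ and $f_n\uparrow s(\hat\psi)\le s(\hat\varphi)$, we obtain
$$\hat\varphi^zF(z)s(\hat\psi)=\hat\psi^z.$$

It remains to remove the factor $s(\hat\psi)$. By (1) and cancellation, the holomorphic function $s(\hat\varphi)F(z)(1-s(\hat\psi))$ vanishes for $\beta<\operatorname{Re}z<L$. Hence it vanishes on all of $\Sigma$. ∎

**Proposition 3 (change of exponent).** *Let $T:L_p(\mathcal M)\to L_p(\mathcal N)$ be a $(\rho,\pi)$-bimodule map.*

*(a) For every $q\in(0,\infty)$, the assignment $\psi^{1/q}\mapsto\hat\psi^{1/q}$ extends to a $(\pi,\pi)$-bimodule map $S_q:L_q(\mathcal M)\to L_q(\mathcal N)$. If $\hat\psi(1)=\psi(1)$ for all $\psi\in\mathcal M_*^+$, then $S_q$ is an isometry.*

*(b) There is a partial isometry $w\in\mathcal N$ with $w^*w=s_T$ and $T=wS_p$.*

*Proof.* Fix $L>\max(2/p,1/q)$, and write $\psi\preceq\varphi$ if $\psi^{2L}\le\varphi^{2L}$. This order on $\mathcal M_*^+$ is directed, because $\psi_1,\dots,\psi_k$ have the upper bound $(\sum_j\psi_j^{2L})^{1/(2L)}$.

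(a) Suppose that a finite sum $\sum_j\psi_j^{1/q}x_j$ is zero, where $\psi_j\in\mathcal M_*^+$ and $x_j\in\mathcal M$. Choose $\varphi\succeq\psi_j$ for all $j$, and let $u_j$ be the functions given by Lemma 1. Cancelling $\varphi^{1/q}$ gives $\sum_ju_j(1/q)x_j=0$. By Lemma 2,
$$\sum_j\hat\psi_j^{1/q}\pi(x_j)=\hat\varphi^{1/q}\,\pi\Big(\sum_ju_j(1/q)x_j\Big)=0.$$
Therefore
$$S_q\Big(\sum_j\psi_j^{1/q}x_j\Big)=\sum_j\hat\psi_j^{1/q}\pi(x_j)$$
is a well-defined linear map on $L_q(\mathcal M)$. It sends $\psi^{1/q}$ to $\hat\psi^{1/q}$ and satisfies $S_q(hx)=S_q(h)\pi(x)$. Being positive, it preserves adjoints, so $S_q(xh)=\pi(x)S_q(h)$ as well.

If $h=v\psi^{1/q}$ is a polar decomposition, then
$$|S_q(h)|^2=\hat\psi^{1/q}\,S_q(v^*v\,\psi^{1/q})=\hat\psi^{2/q}.$$
Thus $\|S_q(h)\|_q^q=\hat\psi(1)$, while $\|h\|_q^q=\psi(1)$.

(b) Let $T(\varphi^{1/p})=w_\varphi\hat\varphi^{1/p}$ be the polar decomposition. If $\psi\preceq\varphi$, Lemma 2 gives $s(\hat\psi)\le s(\hat\varphi)$ and
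$$T(\psi^{1/p})=T(\varphi^{1/p})\,\pi(u(1/p))=w_\varphi\hat\psi^{1/p}.$$
Hence $w_\psi=w_\varphi s(\hat\psi)$, so $w_\varphi$ extends $w_\psi$. The net $(w_\varphi)$ therefore converges strongly to a partial isometry $w$ with $w^*w=s_T$ and $ws(\hat\psi)=w_\psi$ for all $\psi$. Then $T=wS_p$ on positive elements, and hence everywhere. ∎

## 4. A 2-isometry is a bimodule map

Now let $p\ne2$. The next lemma is a weak form of an equality case due to Kosaki [K1] and Raynaud and Xu [RX, Appendix]. We prove it directly.

**Lemma 4.** *For $a,b\in L_p(\mathcal M)$, we have $ab^*=0$ if and only if*
$$\left\|\begin{pmatrix}a&0\\tb&0\end{pmatrix}\right\|_p^p=\|a\|_p^p+t^p\|b\|_p^p\qquad\text{for all }t>0.$$

*Proof.* Put $r=p/2$, $A=a^*a$ and $B=b^*b$. By cancellation, $ab^*=0$ is equivalent to $AB=0$. The norm condition says that
$$\operatorname{tr}\big((A+tB)^r\big)=\operatorname{tr}(A^r)+t^r\operatorname{tr}(B^r)\qquad(t>0).\tag{2}$$
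This clearly holds if $AB=0$. Conversely, assume (2).

*Case $p>2$.* We may assume $\operatorname{tr}(A^r)=1$. By Hölder's inequality and (2),
$$1+t\operatorname{tr}(A^{r-1}B)=\operatorname{tr}\big(A^{r-1}(A+tB)\big)\le\|A+tB\|_r=1+O(t^r)\qquad(t\to0).$$
Since $r>1$, this forces $\|A^{(r-1)/2}B^{1/2}\|_2^2=\operatorname{tr}(A^{r-1}B)=0$. Hence $AB=0$.

*Case $p<2$.* Put $\psi_1=A^r$, $\psi_2=B^r$ and $\varphi=(A+B)^r$. Lemma 1, with $L=1/p$, gives functions $u_j$ with $\varphi^zu_j(z)=\psi_j^z$. The point $\delta=1/p-1/2$ lies in the strip. Put $v_j=u_j(\delta)$. Then
$$\varphi^\delta\varphi\,\varphi^\delta=A+B=\sum_j\psi_j^\delta\psi_j\psi_j^\delta=\varphi^\delta\Big(\sum_jv_j\psi_jv_j^*\Big)\varphi^\delta,$$
so $\varphi=\sum_jv_j\psi_jv_j^*$ by cancellation. Taking traces and using (2) with $t=1$ gives
$$\sum_j\psi_j(v_j^*v_j)=\sum_j\psi_j(1).$$
As $v_j^*v_j\le s(\psi_j)$, it follows that $v_1^*v_1=s(\psi_1)$.

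For every vector $\xi$ we now have $\|u_1(z)\xi\|\le\|s(\psi_1)\xi\|=\|u_1(\delta)\xi\|$. A Hilbert-space-valued holomorphic function whose norm has an interior maximum is constant. So $u_1\equiv v_1$. With $\varepsilon=1/(4p)$, this gives
$$\varphi^\varepsilon\psi_1^\varepsilon=\varphi^{2\varepsilon}v_1=\psi_1^{2\varepsilon}.$$
Iterating, $\varphi^{8\varepsilon}\psi_1^\varepsilon=\psi_1^{9\varepsilon}$, that is, $(A+B)\psi_1^\varepsilon=A\psi_1^\varepsilon$. Hence $B\psi_1^\varepsilon=0$, and $AB=0$. ∎

**Lemma 5.** *If $T$ satisfies (i), then $T$ is a $(\rho,\pi)$-bimodule map for some $*$-homomorphisms $\rho,\pi:\mathcal M\to\mathcal N$ with $\pi(1)=s_T:=\bigvee_hs_r(T(h))$.*

*Proof.* The map $T$ is isometric. By Lemma 4, applied in $\mathcal M$ and in $\mathcal N$,
$$ab^*=0\ \Longrightarrow\ T(a)T(b)^*=0.\tag{3}$$
Let $\Gamma$ be the set of pairs $(x,y)\in\mathcal M\oplus s_T\mathcal Ns_T$ such that
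$$T(hx)=T(h)y\quad\text{and}\quad T(hx^*)=T(h)y^*\qquad\text{for all }h\in L_p(\mathcal M).$$
This is a $C^*$-subalgebra containing $(1,s_T)$. If $(0,y)\in\Gamma$, then $y=s_Ty=0$. So $\Gamma$ is the graph of a $*$-homomorphism $\pi$. Its domain is a $*$-homomorphic image of $\Gamma$, and is therefore norm closed in $\mathcal M$.

Given a projection $e\in\mathcal M$, put $f=\bigvee_ks_r(T(ke))\le s_T$. For all $h,k$ we have $h(1-e)(ke)^*=0$, so (3) gives $T(h(1-e))f=0$. Hence
$$T(h)f=T(he)f=T(he),$$
and $(e,f)\in\Gamma$. Projections span a norm-dense subspace of $\mathcal M$, so $\pi$ is defined on all of $\mathcal M$.

The map $h\mapsto T(h^*)^*$ also satisfies (i). The same construction applied to it gives $\rho$ with $T(xh)=\rho(x)T(h)$. ∎

## 5. Proof of the theorem

We need one observation on duality. Let $P:\mathcal N\to\mathcal M$ be a normal linear map with preadjoint $P_*$, so that $\operatorname{tr}(P_*(h)y)=\operatorname{tr}(hP(y))$. By the trace property, $P_*$ is a $(\pi,\pi)$-bimodule map if and only if
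$$P(\pi(a)\,y\,\pi(b))=aP(y)b\qquad(a,b\in\mathcal M,\ y\in\mathcal N).\tag{4}$$

**(i) ⇒ (iii).** Take $\rho,\pi$ from Lemma 5. Since $T$ is isometric, $\hat\psi(1)=\psi(1)$ for all $\psi\in\mathcal M_*^+$. By Proposition 3(a) with $q=1$, the map $\psi\mapsto\hat\psi$ extends to an isometric $(\pi,\pi)$-bimodule map $S_1:\mathcal M_*\to\mathcal N_*$.

Its adjoint $P:\mathcal N\to\mathcal M$ is normal, positive and unital. It satisfies (4), and $\hat\psi=\psi\circ P$. Taking $y=1$ and $b=1$ in (4) gives $P\circ\pi=\mathrm{id}$. Thus $\pi$ is injective, and $E=\pi\circ P$ is a conditional expectation onto $\pi(\mathcal M)$.

To see that $\pi$ is normal, let $0\le x_i\uparrow x$ and put $y=\pi(x)-\sup_i\pi(x_i)$. This is a positive element of $s_T\mathcal Ns_T$, and $P(y)=0$ because $P$ is normal. So $\hat\psi(y)=0$ for all $\psi$. Since $s_T=\bigvee_\psi s(\hat\psi)$, we get $y=0$. Hence $\pi$ and $E$ are normal.

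Finally, Proposition 3(b) gives $w$ with $w^*w=s_T=\pi(1)$ and
$$T(\psi^{1/p})=w\hat\psi^{1/p}=w(\psi\circ\pi^{-1}\circ E)^{1/p}.$$

**(iii) ⇒ (ii).** The map $P=\pi^{-1}\circ E$ is normal, positive and unital, and satisfies (4). Apply Proposition 3(a) to the bimodule map $P_*:L_1(\mathcal M)\to L_1(\mathcal N)$. For each $q\in(0,\infty)$ it gives an isometric $(\pi,\pi)$-bimodule map $S_q$ with
$$S_q(\psi^{1/q})=(\psi\circ P)^{1/q}.$$
In particular $T=wS_p$.

Conditional expectations are completely positive, so the same argument applies to $\mathrm{id}\otimes P$ and $\mathrm{id}\otimes\pi$. It gives an isometric bimodule map $S_q^{(m)}$ on $L_q(M_m\otimes\mathcal M)$ with
$$S_q^{(m)}(e_{11}\otimes\psi^{1/q})=e_{11}\otimes(\psi\circ P)^{1/q}.$$
Multiplying on both sides by matrix units shows that $S_q^{(m)}=\mathrm{id}\otimes S_q$. Since $w^*w=\pi(1)$, left multiplication by $1\otimes w$ preserves absolute values on the range of $\mathrm{id}\otimes S_p$. Hence $\mathrm{id}\otimes T$ is an isometry.

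**(ii) ⇒ (i)** is trivial. ∎

## 6. The range is complemented

The remaining assertion in the abstract of [JRS] follows from the same construction.

**Corollary.** *If $1\le p\ne2<\infty$, the range of a 2-isometry $T:L_p(\mathcal M)\to L_p(\mathcal N)$ is completely contractively complemented.*

*Proof.* Keep the notation of Section 5 and put $S_\infty=\pi$. We claim that
$$S_p(h)S_{p'}(k)=S_1(hk)\qquad(h\in L_p(\mathcal M),\ k\in L_{p'}(\mathcal M)).$$
For $p=1$ this is the module property. For $p>1$, express $h$ and $k$ as linear combinations of elements $\psi_j^{1/p}$ and $\psi_j^{1/p'}$, and put $\varphi=(\sum_j\psi_j^2)^{1/2}$. Lemma 1 with $L=1$ gives $h=a\varphi^{1/p}$ and $k=\varphi^{1/p'}b$ for some $a,b\in\mathcal M$. Both sides of the claim then equal $\pi(a)\hat\varphi\,\pi(b)$.

Taking traces gives $\operatorname{tr}(S_p(h)S_{p'}(k))=\operatorname{tr}(hk)$. Let $Q:L_p(\mathcal N)\to L_p(\mathcal M)$ be the preadjoint of $S_{p'}$ under the trace duality $L_p^*=L_{p'}$; for $p=1$ it exists because $\pi$ is normal. Then $QS_p=\mathrm{id}$. Each $\mathrm{id}\otimes Q$ is contractive, being the preadjoint of the isometry $\mathrm{id}\otimes S_{p'}$.

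Thus $h\mapsto TQ(w^*h)$ is a projection onto the range of $T$, and its amplification to $L_p(M_m\otimes\mathcal N)$ is contractive for every $m$. This is equivalent to complete contractivity for the canonical operator space structure [P]. ∎
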